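\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\title{The exceptional cases of the Frankl--Graham theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal{F}$ be a family of $k$-dimensional subspaces of $\F_q^n$ whose pairwise intersections have dimensions in $s$ residue classes modulo $b$, none of which contains $k$. In 1985, Frankl and Graham proved that $|\mathcal{F}|\le\gb{n}{s}_q$, except possibly when $q=2$, $b=6$ and $s\in\{3,4\}$. We settle these cases. The bound is false for the residues $k-2,k-3,k-4$: for an absolute constant $\varepsilon>0$ and every large fixed $k$, we construct families of size at least $2^{(3+\varepsilon)n}$. For all other residues the bound is true. More generally, for all $q$ and $b$, and all sets of residues containing $t$ consecutive ones, we show that a single divisibility condition decides between the upper bound $\gb{n}{t}_q$ and the existence of families of size $q^{(t+\varepsilon)n}$.
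\end{abstract}

\maketitle

\section{Introduction}
In this paper, $q$ is a prime power, $b\ge2$ is an integer, and $J$ is a nonempty subset of $\{1,\ldots,b-1\}$. The notation $j\in J\pmod b$ means that $j$ is congruent modulo $b$ to an element of $J$. A \emph{$k$-subspace} is a subspace of dimension $k$. The number of $k$-subspaces of $\F_q^n$ is the Gaussian binomial coefficient $\gb{n}{k}_q$, and we omit the subscript when no confusion can arise.

The \emph{distance} between two $k$-subspaces is $\dist(A,B)=k-\dim(A\cap B)$. We call a family $\mathcal{F}$ of $k$-subspaces a \emph{$b$-modular $J$-distance family} if $\dist(A,B)\in J\pmod b$ for all distinct $A,B\in\mathcal{F}$. Equivalently, the dimensions of the pairwise intersections lie in the residue classes $k-j$ with $j\in J$. Let $M_q(n,k;b,J)$ be the largest size of such a family in $\F_q^n$.

For families of sets, the Frankl--Wilson theorem \cite{FW} gives the bound $\binom{n}{|J|}$ when the modulus is a prime. In 1985, Frankl and Graham \cite[Theorem 1.1]{FG} discovered that its analogue for subspaces holds for almost every modulus.

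\begin{thm}[Frankl/Graham]\label{thm:FG}
Let $|J|=s\le k\le n$. Then
\begin{equation}\label{eq:FG}
M_q(n,k;b,J)\le\gb{n}{s}_q,
\end{equation}
except possibly when $q=2$, $b=6$ and $s\in\{3,4\}$.
\end{thm}

As far as we know, the excluded cases have remained open. They are restated by Mathew, Mishra, Ray and Srivastava \cite{MMRS}, whose 2022 extension of Theorem~\ref{thm:FG} to non-uniform families assumes $(q,b)\ne(2,6)$. The exception reflects the fact that every prime divisor of $2^6-1$ already divides $2^2-1$ or $2^3-1$, so one might expect it to be an artifact of the proof. Our main result shows that it is not. Note that $\gb{n}{3}_2<2^{3n}$.

\begin{thm}\label{thm:counter}
There are absolute constants $\varepsilon>0$ and $k_0$ such that, for each $k\ge k_0$ and all sufficiently large $n$,
\[
M_2(n,k;6,\{2,3,4\})\ge 2^{(3+\varepsilon)n}.
\]
\end{thm}

A short $p$-adic argument shows that there is no other counterexample. Together, the two theorems determine all $q$, $b$ and $J$ for which the Frankl--Graham bound is valid.

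\begin{thm}\label{thm:upper}
Let $|J|=s\le k\le n$. Then \eqref{eq:FG} holds whenever $(q,b,J)\ne(2,6,\{2,3,4\})$. Moreover, $M_2(n,k;6,\{2,3,4\})\le\gb{n}{4}_2$ for $4\le k\le n$.
\end{thm}

Table~\ref{table} compares these results with the bound that Theorem~\ref{thm:FG} gives after enlarging $J$ to $\{1,\ldots,5\}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|c|}
\hline
Residues & New bounds & Bound from Theorem~\ref{thm:FG}\\ \hline
$|J|=3$, $J\ne\{2,3,4\}$ & $M\le\gb{n}{3}_2$ & $M\le\gb{n}{5}_2$\\ \hline
$J=\{2,3,4\}$ & $2^{(3+\varepsilon)n}\le M\le\gb{n}{4}_2$ & $M\le\gb{n}{5}_2$\\ \hline
$|J|=4$ & $M\le\gb{n}{4}_2$ & $M\le\gb{n}{5}_2$\\ \hline
\end{tabular}
\medskip
\caption{Bounds on $M=M_2(n,k;6,J)$ for large fixed $k$ and large $n$}
\label{table}
\end{table}

We deduce Theorem~\ref{thm:counter} from a dichotomy that holds over every finite field and for every modulus.

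\begin{thm}\label{thm:dichotomy}
Suppose that $J$ contains $\{c-t+1,\ldots,c\}$, where $t\ge1$. Put
\begin{equation}\label{eq:LD}
L=\{\ell\in\Z_{\ge0}: c-\ell\in J \pmod b\},\qquad D=\gcd\left\{\gb{\ell}{t}_q:\ell\in L\right\}.
\end{equation}
\begin{enumerate}
\item[(i)] If $D\nmid\gb{c}{t}_q$, then $M_q(n,k;b,J)\le\gb{n}{t}_q$ whenever $t\le k\le n$.
\item[(ii)] If $D\mid\gb{c}{t}_q$, then there are $\varepsilon>0$ and $k_0$ such that $M_q(n,k;b,J)\ge q^{(t+\varepsilon)n}$ for each $k\ge k_0$ and all sufficiently large $n$.
\end{enumerate}
\end{thm}

The case $t=1$ applies to every $J$, and characterizes the sets $J$ for which the maximum size is $O(q^n)$ for every fixed $k$; see Corollary~\ref{cor:linear}.

\subsection*{Structure of the paper}
Section~\ref{sec:background} reviews related work and states the three propositions on which the proofs rest. Section~\ref{sec:prelim} contains three elementary lemmas. The upper bounds, namely Theorem~\ref{thm:upper} and Theorem~\ref{thm:dichotomy}(i), are proved in Section~\ref{sec:upper}. The construction is carried out in Section~\ref{sec:construction}. Section~\ref{sec:applications} gives further consequences, including one for spaces of matrices with restricted ranks.

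\section{Background and overview of the paper}\label{sec:background}

\subsection{Composite moduli for sets and for subspaces}
For families of sets, the answer depends strongly on the modulus. Babai, Frankl, Kutin and \v{S}tefankovi\v{c} \cite{BFKS} proved polynomial bounds modulo prime powers, while Grolmusz \cite{G} found families of superpolynomial size for every other modulus. Subspaces behave more uniformly because of the following theorem \cite{Z}.

\begin{thm}[Zsigmondy]\label{thm:Z}
Let $q,b\ge2$ be integers. There is a prime modulo which $q$ has multiplicative order $b$, unless $(q,b)=(2,6)$, or $b=2$ and $q+1$ is a power of $2$.
\end{thm}

Such a prime turns a condition on $\dim(A\cap B)$ modulo $b$ into a condition on $|A\cap B|$ modulo a prime.

\begin{rem}
The bound in Theorem~\ref{thm:dichotomy}(i) has the right order for each fixed $k\ge c$. For $n-k\ge c$, Delsarte \cite{D} constructed $q^{t(n-k)}$ linear maps $\F_q^c\to\F_q^{n-k}$ whose pairwise differences have ranks in $\{c-t+1,\ldots,c\}$. Adding a common $(k-c)$-dimensional summand to their graphs gives a $b$-modular $J$-distance family. The difficulty in part (ii) is thus to get past the exponent $t$.
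\end{rem}

\subsection{Separating polynomials}
For a prime $p$, let $v_p$ be the $p$-adic valuation on $\Q$, with $v_p(0)=\infty$.

\begin{defn}
A polynomial $g\in\Q[y]$ is \emph{$p$-adically separating} for $(q,b,J)$ if
\[
v_p(g(1))<v_p(g(q^{-j}))
\]
for every positive integer $j\in J\pmod b$.
\end{defn}

\begin{prop}\label{prop:separating}
Suppose that, for some prime $p$, there is a $p$-adically separating polynomial for $(q,b,J)$ of degree at most $d$. Then $M_q(n,k;b,J)\le\gb{n}{d}$ whenever $d\le k\le n$.
\end{prop}

The method is that of \cite[Lemma 3.1]{BFKS}. Xu and Yip \cite{XY} used it for restricted set differences, and Proposition~\ref{prop:separating} is a subspace version of their basic criterion. Our proof of Theorem~\ref{thm:dichotomy} provides a converse. If $J$ contains $t$ consecutive residues and no prime admits a separating polynomial of degree at most $t$, then the exponent $t$ can be exceeded.

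\subsection{Covers and their flats}
The lower bounds come from a finite configuration that does not depend on $n$.

\begin{defn}
Let $Y$ be an $\F_q$-space of finite dimension at least $t$. A \emph{$t$-cover} of $Y$ is a collection of proper subspaces such that every $t$-subspace of $Y$ lies in one of them. Its \emph{flats} are the intersections of its nonempty subcollections.
\end{defn}

\begin{prop}\label{prop:cover}
Under the hypothesis of Theorem~\ref{thm:dichotomy}(ii), some $\F_q$-space $Y$ with $\dim Y\equiv c\pmod b$ has a $t$-cover in which the dimension of every flat belongs to $L$.
\end{prop}

Here and below, $\Hom(U,V)$ denotes the space of $\F_q$-linear maps from $U$ to $V$. If $V$ is a vector space over an extension field $K$ of $\F_q$, then so is $\Hom(U,V)$.

\begin{prop}\label{prop:code}
Let $Y$ have a $t$-cover with $m$ members. For every sufficiently large $u$, there is an $\F_q$-subspace $\mathcal{C}\subseteq\Hom(Y,\F_q^{mu})$ of dimension $(tm+1)u$ such that the kernel of each nonzero map in $\mathcal{C}$ is a flat or has dimension less than $t$.
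\end{prop}

Covers are the analogue of F\"uredi's intersection structures for set systems \cite{Fu}. F\"uredi conjectured that such structures yield large families, and R\"odl and Tengan \cite{RT} proved a weaker form of his conjecture. For subspaces, a dimension count suffices to prove Proposition~\ref{prop:code}.

For Proposition~\ref{prop:cover} we adapt two ideas from design theory. We first allow blocks to have signed multiplicities, as did Graver and Jurkat \cite{GJ} and Wilson \cite{W73} for sets, and Ray-Chaudhuri and Singhi \cite{RS} for subspaces. This leads to a design with several block dimensions whose index is a power of $q$. We then reduce the index to one by a linear version of the block spreading method of Wilson \cite{W75} and Blanchard \cite{B}.

\begin{rem}
A subspace Steiner system is a $t$-cover, and Keevash, Sah and Sawhney \cite{KSS} proved that such systems exist in large dimensions whenever the divisibility conditions hold. However, no Steiner system has the parameters needed for Theorem~\ref{thm:counter}. Let $q=2$ and $t=3$, let the space have dimension $a\equiv4\pmod 6$, and let the blocks have dimension $\ell\equiv i\pmod 6$ with $i\in\{0,1,2\}$. Comparing powers of $3$ shows that the necessary condition $\gb{\ell-i}{3-i}\mid\gb{a-i}{3-i}$ fails. The three residues violate three different conditions, and our construction succeeds by using them together.
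\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian binomial coefficients}
For $t\ge0$ and any integer $x$, possibly negative, put
\[
\gb{x}{t}=\prod_{i=0}^{t-1}\frac{q^{x-i}-1}{q^{i+1}-1}.
\]
This is a polynomial of degree exactly $t$ in $q^x$. It vanishes for $0\le x<t$, and it is an integer congruent to $1$ modulo $q$ for $x\ge t$. We write $R=\Z[1/q]$.

In the setting of Theorem~\ref{thm:dichotomy} we have $t\le c<b$, and
\begin{equation}\label{eq:runs}
\{ib,ib+1,\ldots,ib+t-1\}\subseteq L\qquad\text{for all } i\ge0.
\end{equation}
In particular $D$ divides $\gb{b}{t}$, so $D$ is a positive integer coprime to $q$.

\begin{lem}\label{lem:period}
Let $t\ge1$, and let $D$ be a positive integer coprime to $q$. There is a positive multiple $P$ of $b$ such that $\gb{x+P}{t}-\gb{x}{t}\in DR$ for every $x\in\Z$.
\end{lem}
\begin{proof}
The integer $\Delta=\prod_{i=1}^t(q^i-1)$ is coprime to $q$, so some positive multiple $P$ of $b$ satisfies $q^P\equiv1\pmod{D\Delta}$. Replacing $x$ by $x+P$ changes $\prod_{i=0}^{t-1}(q^{x-i}-1)$ by an element of $D\Delta R$. Now divide by $\Delta$.
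\end{proof}

\subsection{A M\"obius identity}
Put $\mu_i=(-1)^iq^{\binom i2}$, which is a unit of $R$. The following identity is standard; see for instance \cite{MMRS}.

\begin{lem}\label{lem:mobius}
Let $T$ and $U\subseteq U'$ be subspaces of an $\F_q$-space, with $\dim T=t$ and $\dim U'=\dim U+t+1$. Then
\[
\sum_{\substack{U\subseteq B\subseteq U'\\ T\subseteq B}}\mu_{\dim U'-\dim B}=0.
\]
\end{lem}
\begin{proof}
If $T\not\subseteq U'$, the sum is empty. Otherwise $U+T$ has codimension $h\ge1$ in $U'$. By the $q$-binomial theorem, the sum equals $\sum_{i=0}^h\mu_i\gb{h}{i}=\prod_{i=0}^{h-1}(1-q^i)=0$.
\end{proof}

\subsection{Avoiding subspaces over a large field}

\begin{lem}\label{lem:avoid}
Let $V$ be a finite-dimensional space over a finite field $K$. Let $V_1,\ldots,V_h$ be subspaces of codimension at least $d$, where $1\le h\le|K|$. Then some $d$-subspace of $V$ meets every $V_i$ trivially.
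\end{lem}
\begin{proof}
Suppose that $S$ meets every $V_i$ trivially and $\dim S<d$. The subspaces $V_i+S$ are proper, so their union has at most $1+h(|V|/|K|-1)<|V|$ elements. Adjoining a vector outside this union to $S$ keeps all the intersections trivial. Start with $S=0$ and repeat.
\end{proof}

\section{Upper bounds on $b$-modular $J$-distance families}\label{sec:upper}

\subsection{Proof of Proposition~\ref{prop:separating}}

\begin{proof}[Proof of Proposition~\ref{prop:separating}]
Let $g$ be the separating polynomial, and let $\mathcal{F}$ be a $b$-modular $J$-distance family of $k$-subspaces of $\F_q^n$. Note that $g(1)\ne0$. Consider the matrix
\[
G=\big(g(q^{-\dist(A,B)})\big)_{A,B\in\mathcal{F}}.
\]
The diagonal entries of $G/g(1)$ equal $1$, and all other entries have positive valuation. Hence its determinant has valuation $0$, and $G$ has rank $|\mathcal{F}|$ over $\Q$.

There are rational numbers $\gamma_i$ with $g(q^{x-k})=\sum_{i=0}^d\gamma_i\gb{x}{i}$ for all $x$. Let $N_i$ be the inclusion matrix whose rows are indexed by $\mathcal{F}$ and whose columns are indexed by the $i$-subspaces of $\F_q^n$. The $(A,B)$ entry of $N_iN_i^{\mathsf T}$ is $\gb{\dim(A\cap B)}{i}$, so
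\[
G=\sum_{i=0}^d\gamma_iN_iN_i^{\mathsf T}.
\]
Let $I$ be an $i$-subspace with $i\le d$. Adding the columns of $N_d$ indexed by the $d$-subspaces through $I$ gives $\gb{k-i}{d-i}$ times the column of $N_i$ indexed by $I$. This factor is nonzero because $k\ge d$. Thus every column of $G$ lies in the column space of $N_d$, and $|\mathcal{F}|\le\gb{n}{d}$.
\end{proof}

\subsection{Consequences of Proposition~\ref{prop:separating}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume $(q,b,J)\ne(2,6,\{2,3,4\})$. We find a prime $p$ for which
\[
g(y)=\prod_{i\in J}(y-q^{-i})
\]
is separating. Below, $j$ is a positive integer with $j\in J\pmod b$. For $p\nmid q$ we have
\[
v_p(g(1))=\sum_{i\in J}v_p(q^i-1),\qquad v_p(g(q^{-j}))=\sum_{i\in J}v_p(q^{j-i}-1).
\]

If $p$ divides $q^b-1$ but no $q^i-1$ with $i\in J$, then the first sum is zero and the second is positive. By Theorem~\ref{thm:Z}, such a prime exists unless $b=2$ or $(q,b)=(2,6)$. It also exists when $(q,b)=(2,6)$ and $3\notin J$, since we may take $p=7$.

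If $b=2$, then $J=\{1\}$. Any prime $p\mid q+1$ works, because $v_p(q-1)<v_p(q^2-1)\le v_p(q^{j-1}-1)$ for odd $j$.

Finally, let $(q,b)=(2,6)$ and $3\in J$, and take $p=3$. The order of $2$ is $2$ modulo $3$ and $6$ modulo $9$. Hence $v_3(2^x-1)$ is $0$ for odd $x$, is $1$ for $x\equiv\pm2\pmod6$, and is at least $2$ for $6\mid x$. Suppose that $J$ has $\alpha$ even and $\beta$ odd elements. Then
\[
v_3(g(1))=\alpha,\qquad
v_3(g(2^{-j}))\ge\begin{cases}\alpha+1&\text{if $j$ is even,}\\ \beta+1&\text{if $j$ is odd.}\end{cases}
\]
So $g$ is separating if $\beta\ge\alpha$. Since $\alpha\le2$ and $3\in J$, this inequality fails only for $J=\{2,3,4\}$.

Proposition~\ref{prop:separating} now gives \eqref{eq:FG}. The last assertion of the theorem follows from the case $J=\{1,2,3,4\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(i)]
Choose a prime $p$ with $v_p\big(\gb{c}{t}\big)<v_p(D)$. Then $p\nmid q$. Let $g$ be the polynomial of degree $t$ with $g(q^{-j})=\gb{c-j}{t}$ for all $j\in\Z$, and take $P$ from Lemma~\ref{lem:period}. If $j\in J\pmod b$, then $\ell=c-j+iP$ belongs to $L$ for large $i$. Since $D\mid\gb{\ell}{t}$, the lemma gives $g(q^{-j})\in DR$. Therefore
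\[
v_p(g(q^{-j}))\ge v_p(D)>v_p(g(1)),
\]
and Proposition~\ref{prop:separating} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter} and Theorem~\ref{thm:dichotomy}(ii)}\label{sec:construction}

In this section $c,t,L,D$ are as in Theorem~\ref{thm:dichotomy}, and we assume that $D\mid\gb{c}{t}$.

\subsection{A design whose index is a power of $q$}
Take $P$ from Lemma~\ref{lem:period}. Fix an integer $a\equiv c\pmod P$ so large that $a\ge b+t$ and
\[
D=\gcd\left\{\gb{\ell}{t}:\ell\in L,\ \ell\le a\right\}.
\]
Then $a\equiv c\pmod b$ and $\gb{a}{t}\in DR$. Let $X=\F_q^a$. Let $\mathcal{T}$ be the set of $t$-subspaces of $X$, and let $\mathcal{S}$ be the set of subspaces of $X$ whose dimension belongs to $L$ and is at least $t$.

\begin{lem}\label{lem:design}
For every sufficiently large $r$, there is a multiset $\mathcal{B}$ of members of $\mathcal{S}$ such that each $T\in\mathcal{T}$ lies in exactly $q^r$ members of $\mathcal{B}$, counted with multiplicity.
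\end{lem}
\begin{proof}
For a subspace $B$ of $X$, let $e_B\in R^{\mathcal{T}}$ be the indicator vector of $\{T\in\mathcal{T}:T\subseteq B\}$. Let $\Lambda$ be the $R$-span of the vectors $e_B$ with $B\in\mathcal{S}$, and write $\bar e_B$ for the class of $e_B$ in $R^{\mathcal{T}}/\Lambda$. Since $e_B=0$ when $\dim B<t$, we have $\bar e_B=0$ whenever $\dim B\in L$. Our first goal is to show that $\bar e_X=0$. By Lemma~\ref{lem:mobius},
\begin{equation}\label{eq:relation}
\sum_{U\subseteq B\subseteq U'}\mu_{\dim U'-\dim B}\,\bar e_B=0
\end{equation}
whenever $U\subseteq U'\subseteq X$ and $\dim U'=\dim U+t+1$.

We claim that, for each $d$ with $t\le d\le b+t-1$, all $d$-subspaces have the same class. For $b\le d\le b+t-1$ this class is zero, by \eqref{eq:runs}.

Next let $d=b-1$. If $\dim U=b-1$ and $\dim U'=b+t$, all intermediate terms of \eqref{eq:relation} vanish, and we obtain $\bar e_U=-\mu_{t+1}^{-1}\bar e_{U'}$. Two $(b-1)$-subspaces at distance one span a $b$-subspace, so they lie in a common $(b+t)$-subspace $U'$ and have the same class. Any two $(b-1)$-subspaces are joined by a sequence of steps of distance one. This proves the claim for $d=b-1$.

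Now let $t\le d\le b-2$, and assume the claim for $d+1,\ldots,b+t-1$. Given a $d$-subspace $U$, choose $U'\supseteq U$ of dimension $d+t+1\le b+t-1$. For $1\le i\le t+1$, equation \eqref{eq:relation} has $\gb{t+1}{i}$ terms of dimension $d+i$, and their common value does not depend on $U$ or $U'$. As $\mu_{t+1}$ is a unit, $\bar e_U$ does not depend on $U$. The claim follows by downward induction.

Let $\bar e$ be the common class of the $t$-subspaces. Since $e_B=\sum_{T\subseteq B}e_T$, we have
\[
\bar e_B=\gb{\dim B}{t}\bar e
\]
for every subspace $B$ of $X$. Thus $\gb{\ell}{t}\bar e=0$ for all $\ell\in L$ with $\ell\le a$. It follows that $D\bar e=0$, and hence $\bar e_X=\gb{a}{t}\bar e=0$.

Clearing denominators, we obtain integers $z_B$ and $r_0\ge0$ with
\[
\sum_{B\in\mathcal{S}}z_Be_B=q^{r_0}e_X.
\]
By symmetry, $\sum_{B\in\mathcal{S}}e_B=\nu e_X$ for some positive integer $\nu$. For $r\ge r_0$, write $q^{r-r_0}=x+\nu y$ with integers $x,y$ and $0\le x<\nu$. Then
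\[
\sum_{B\in\mathcal{S}}(xz_B+q^{r_0}y)e_B=q^re_X.
\]
As $r\to\infty$, the integer $x$ stays bounded while $y\to\infty$. So the coefficients are positive for large $r$, and we take them as the multiplicities.
\end{proof}

\subsection{Spreading the blocks and proof of Proposition~\ref{prop:cover}}
Fix a multiple $r$ of $b$ such that Lemma~\ref{lem:design} applies and $q^r\ge|\mathcal{T}|$. Let $K=\F_{q^r}$ and $N=t|\mathcal{T}|$. Let $W=K^N$, with coordinates indexed by the pairs $(T,i)$, where $T\in\mathcal{T}$ and $1\le i\le t$.

For each $T\in\mathcal{T}$, fix a basis $x_{T,1},\ldots,x_{T,t}$ of $T$. If $\varphi$ is a linear map into $W$ whose domain contains $T$, put
\[
\tau_T(\varphi)=\sum_{i=1}^t\varphi(x_{T,i})_{(T,i)}\in K.
\]
This is a nonzero $K$-linear functional on $\Hom(T,W)$, a space of dimension $tN$ over $K$. Hence the affine hyperplanes
\[
H(T,\lambda)=\{\psi\in\Hom(T,W):\tau_T(\psi)=\lambda\},\qquad\lambda\in K,
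\]
partition $\Hom(T,W)$.

\begin{lem}\label{lem:spread}
Let $B\in\mathcal{S}$, and let an element $\lambda_T\in K$ be given for each $t$-subspace $T$ of $B$. There is a set $\Phi\subseteq\Hom(B,W)$ such that, for each such $T$, restriction to $T$ is a bijection from $\Phi$ onto $H(T,\lambda_T)$.
\end{lem}
\begin{proof}
In this proof $T$ and $T'$ range over the $t$-subspaces of $B$. Suppose that a subspace $S\subseteq B$ does not contain $T'$. Choose $i$ with $x_{T',i}\notin S$, and an $\F_q$-linear functional on $B$ that vanishes on $S$ and sends $x_{T',i}$ to $1$. Multiplying it by the unit vector of $W$ indexed by $(T',i)$ gives a map $\eta_{S,T'}\in\Hom(B,W)$ with
\[
\eta_{S,T'}|_S=0,\qquad\tau_{T'}(\eta_{S,T'})=1,\qquad\tau_T(\eta_{S,T'})=0\quad\text{for }T\ne T'.
\]
In particular, the map $\varphi_0=\sum_{T'}\lambda_{T'}\eta_{0,T'}$ satisfies $\tau_T(\varphi_0)=\lambda_T$ for all $T$.

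Let $E$ be the $K$-space of maps $\varphi\in\Hom(B,W)$ with $\tau_T(\varphi)=0$ for all $T$. For each $T$, the restriction map $E\to H(T,0)$ is surjective. Indeed, if $\varphi\in\Hom(B,W)$ is any extension of $\psi\in H(T,0)$, then
\[
\varphi-\sum_{T'\ne T}\tau_{T'}(\varphi)\,\eta_{T,T'}
\]
belongs to $E$ and still extends $\psi$. The kernels of these restriction maps therefore have codimension $tN-1$ in $E$, and there are at most $|\mathcal{T}|\le|K|$ of them. By Lemma~\ref{lem:avoid}, some $K$-subspace $\Phi_0\subseteq E$ of dimension $tN-1$ meets all of them trivially. Restriction maps $\Phi_0$ bijectively onto each $H(T,0)$, so we may take $\Phi=\varphi_0+\Phi_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $Y=X\oplus W$, regarded as a space over $\F_q$. Its dimension is $a+rN\equiv c\pmod b$.

Take $\mathcal{B}$ from Lemma~\ref{lem:design}, and treat repeated members as distinct. For each $T\in\mathcal{T}$, choose a bijection $B\mapsto\lambda_T(B)$ from the $q^r$ members of $\mathcal{B}$ containing $T$ onto $K$. For each $B\in\mathcal{B}$, apply Lemma~\ref{lem:spread} with the labels $\lambda_T(B)$ to obtain a set $\Phi_B$. Our cover consists of the following subspaces of $Y$:
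\begin{itemize}
\item the \emph{graphs} $\Gamma(B,\varphi)=\{(x,\varphi(x)):x\in B\}$, where $B\in\mathcal{B}$ and $\varphi\in\Phi_B$;
\item the \emph{cylinders} $U\oplus W$, where $U$ is a $(t-1)$-subspace of $X$.
\end{itemize}
All of them are proper, since $W\ne0$ and $a\ge t$.

Let $T^*$ be a $t$-subspace of $Y$. If $T^*\cap W\ne0$, then the projection of $T^*$ to $X$ has dimension at most $t-1$, and $T^*$ lies in a cylinder. Otherwise $T^*$ is the graph of a map $\psi\in\Hom(T,W)$ with $T\in\mathcal{T}$. In this case $T^*\subseteq\Gamma(B,\varphi)$ if and only if $T\subseteq B$ and $\varphi|_T=\psi$. This requires $\lambda_T(B)=\tau_T(\psi)$, which holds for exactly one $B\supseteq T$. For that $B$, exactly one $\varphi\in\Phi_B$ restricts to $\psi$. So $T^*$ lies in $\Gamma(B,\varphi)$ for exactly one pair $(B,\varphi)$. In particular, we have a $t$-cover.

It remains to find the dimensions of the flats. A single graph has dimension $\dim B\in L$. The intersection of two distinct graphs meets $W$ trivially, so by the uniqueness just proved it has dimension at most $t-1$. The intersection of a graph and a cylinder $U\oplus W$ projects injectively into $U$, so it also has dimension at most $t-1$. Thus every intersection of two or more members that includes a graph has dimension in $\{0,\ldots,t-1\}$. An intersection of cylinders has the form $U'\oplus W$ with $\dim U'\le t-1$, so its dimension lies in $\{rN,\ldots,rN+t-1\}$. Since $b\mid r$, all these dimensions belong to $L$ by \eqref{eq:runs}.
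\end{proof}

\subsection{From a cover to a large family}

\begin{proof}[Proof of Proposition~\ref{prop:code}]
Let $Y_1,\ldots,Y_m$ be the cover. Let $u\ge\dim Y$ be so large that $Y$ has at most $q^u$ subspaces of dimension $t$. Put $F=\F_{q^u}$ and $Z=F^m$, so that $Z\cong\F_q^{mu}$ over $\F_q$. Dimensions of spaces of maps are taken over $F$ in this proof.

For each $i$, choose $f_i\in\Hom(Y,Z)$ with kernel exactly $Y_i$ and with image in the $i$th coordinate of $Z$. This is possible because $u\ge\dim Y$, and $f_i\ne0$ because $Y_i$ is proper. The $F$-span $\mathcal{C}_0$ of $f_1,\ldots,f_m$ has dimension $m$. If $\xi_1,\ldots,\xi_m\in F$ are not all zero, then
\begin{equation}\label{eq:kernel}
\ker\Big(\sum_{i=1}^m\xi_if_i\Big)=\bigcap_{i:\,\xi_i\ne0}Y_i,
\end{equation}
which is a flat.

For a $t$-subspace $T$ of $Y$, let $\rho_T:\Hom(Y,Z)\to\Hom(T,Z)$ be the restriction map. It is an $F$-linear surjection onto a space of dimension $tm$. Since $T$ lies in some $Y_i$, we have $\rho_T(f_i)=0$ for some $i$, and so $\dim\rho_T(\mathcal{C}_0)\le m-1$. Consequently
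\[
V_T=\mathcal{C}_0+\ker\rho_T
\]
has codimension at least $tm-m+1$ in $\Hom(Y,Z)$. By Lemma~\ref{lem:avoid}, some $F$-subspace $\mathcal{C}_1$ of dimension $tm-m+1$ meets every $V_T$ trivially. In particular $\mathcal{C}_0\cap\mathcal{C}_1=0$. So $\mathcal{C}=\mathcal{C}_0\oplus\mathcal{C}_1$ has dimension $tm+1$ over $F$, that is, dimension $(tm+1)u$ over $\F_q$.

Suppose that a nonzero $f\in\mathcal{C}$ vanishes on a $t$-subspace $T$. Write $f=f'+f''$ with $f'\in\mathcal{C}_0$ and $f''\in\mathcal{C}_1$. Then $f''=f-f'\in V_T$, so $f''=0$. Hence $f\in\mathcal{C}_0$, and $\ker f$ is a flat by \eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii)]
Take $Y$ and its cover from Proposition~\ref{prop:cover}. Let $m$ be the number of members of the cover, and put $k_0=\dim Y$ and $\varepsilon=1/(2m)$. Fix $k\ge k_0$. For large $n$, apply Proposition~\ref{prop:code} with $u=\lfloor(n-k)/m\rfloor$. The kernel of each nonzero $f\in\mathcal{C}$ has dimension in $L$. As $k_0\equiv c\pmod b$, this means that
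\begin{equation}\label{eq:rank}
\operatorname{rank}f\in J\pmod b\qquad\text{for all nonzero }f\in\mathcal{C}.
\end{equation}

Let $S=\F_q^{k-k_0}$. The space $S\oplus Y\oplus\F_q^{mu}$ has dimension $k+mu\le n$, so we may embed it in $\F_q^n$. For $f\in\mathcal{C}$, define the $k$-subspace
\[
A_f=S\oplus\{(y,f(y)):y\in Y\}.
\]
We have $\dist(A_f,A_{f'})=\operatorname{rank}(f-f')$. By \eqref{eq:rank}, the subspaces $A_f$ are distinct and form a $b$-modular $J$-distance family. Its size is $q^{(tm+1)u}$, and
\[
(tm+1)u\ge\Big(t+\frac1m\Big)(n-k-m)\ge(t+\varepsilon)n
\]
for all sufficiently large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $q=2$, $b=6$, $J=\{2,3,4\}$, $t=3$ and $c=4$. Then $L$ consists of the nonnegative integers congruent to $0$, $1$ or $2$ modulo $6$. In particular, $D$ divides each of
\[
\gb{6}{3}_2=3^2\cdot5\cdot31,\qquad\gb{7}{3}_2=3\cdot31\cdot127,\qquad\gb{8}{3}_2=3^2\cdot5\cdot17\cdot127.
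\]
Hence $D\mid3$. Since $\gb{4}{3}_2=15$, Theorem~\ref{thm:dichotomy}(ii) applies.
\end{proof}

\section{Applications to other moduli and to spaces of matrices}\label{sec:applications}

\subsection{Two explicit criteria}
The divisibility condition in Theorem~\ref{thm:dichotomy} takes a simple form when $t=1$ or $b$ is prime. The upper bound in our first corollary parallels a theorem of Babai and Frankl \cite{BF} for sets.

\begin{cor}\label{cor:linear}
Let $c\in J$, and let $h$ be the greatest common divisor of $b$ and the numbers $c-j$ with $j\in J$. If $h\nmid c$, then $M_q(n,k;b,J)\le\gb{n}{1}$ for $1\le k\le n$. If $h\mid c$, then there is $\varepsilon>0$ such that $M_q(n,k;b,J)\ge q^{(1+\varepsilon)n}$ for every large fixed $k$ and all sufficiently large $n$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:dichotomy} with $t=1$. The greatest common divisor of $L$ is $h$, so $D=(q^h-1)/(q-1)$. This divides $(q^c-1)/(q-1)$ if and only if $h\mid c$.
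\end{proof}

For a prime modulus, $t$ consecutive residues give the bound $\gb{n}{t}$ by Theorem~\ref{thm:FG}. The next result says that allowing any further residue raises the exponent.

\begin{cor}\label{cor:prime}
Let $b$ be prime, and let $J$ properly contain $\{c-t+1,\ldots,c\}$, where $t\ge1$. Then there is $\varepsilon>0$ such that $M_q(n,k;b,J)\ge q^{(t+\varepsilon)n}$ for every large fixed $k$ and all sufficiently large $n$.
\end{cor}
\begin{proof}
It suffices to show that $D=1$. Suppose that a prime $p$ divides $D$, and let $w_x\in\F_p$ be the residue of $\gb{x}{t}$. We use the standard identity
\[
\sum_{x\ge0}\gb{x}{t}z^x=\frac{z^t}{Q(z)},\qquad Q(z)=\prod_{i=0}^t(1-q^iz).
\]
It shows that $(w_x)_{x\ge0}$ satisfies a linear recurrence of order $t+1$, with initial values $0,\ldots,0,1$. The shifted sequence $(w_{x+b})_{x\ge0}$ satisfies the same recurrence. By \eqref{eq:runs}, its initial values are $0,\ldots,0,\lambda$ for some $\lambda\in\F_p$. Hence $w_{x+b}=\lambda w_x$ for all $x\ge0$, and so $Q(z)$ divides $1-\lambda z^b$ in $\F_p[z]$.

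Since $(1-z)(1-qz)$ divides $Q(z)$ and $p\nmid q$, we get $\lambda=1$ and $q^b\equiv1\pmod p$. If $q\not\equiv1\pmod p$, then $q$ has order $b$ modulo $p$. If $q\equiv1\pmod p$, then $1$ is a repeated root of $1-z^b$, and so $p=b$. In both cases, $p$ divides $\gb{x}{1}$ if and only if $b\mid x$. As $t<b$, it follows that $p$ divides $\gb{\ell}{t}$ only if $\ell\in\{0,\ldots,t-1\}\pmod b$. But $L$ contains an integer outside these residue classes, a contradiction.
\end{proof}

\subsection{Linear spaces of matrices with restricted ranks}
Suppose that every nonzero matrix in a linear space of $k\times n$ matrices over $\F_q$ has rank in $J$ modulo $b$, where $|J|=s\le k$. The graphs of these matrices form a $b$-modular $J$-distance family in $\F_q^{k+n}$. If $(q,b,J)\ne(2,6,\{2,3,4\})$, then Theorem~\ref{thm:upper} bounds the dimension of the space by $s(n+k)$. The construction in Section~\ref{sec:construction} is linear, so \eqref{eq:rank}, after padding with zero columns, shows that the exception persists in this setting.

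\begin{cor}
There are $k_0$ and $\varepsilon>0$ such that, for all sufficiently large $n$, there is a linear space of $k_0\times n$ matrices over $\F_2$ of dimension at least $(3+\varepsilon)n$ in which every nonzero matrix has rank congruent to $2$, $3$ or $4$ modulo $6$.
\end{cor}

Our constants are effective, but $k_0$ is very large and $\varepsilon$ is very small. In particular, we do not determine the exact exponent in the exceptional case. By Theorems~\ref{thm:counter} and~\ref{thm:upper}, the quantity below lies in the interval $(3,4]$.

\begin{question}
What is the value of
\[
\sup_k\ \limsup_{n\to\infty}\ \frac1n\log_2M_2(n,k;6,\{2,3,4\})\,?
\]
\end{question}

\end{document}
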